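\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathscr H}
\newcommand{\NN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\Wb}{\overline W}
\newcommand{\sprod}[2]{\langle #1,#2\rangle}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title{\textbf{The Exact Rate of the Zero-Range Limit\\ in Spin-Polarized Fermi Gases}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $N$ equal-spin fermions in $d\le3$ dimensions with a pair interaction of range $\eps$. The distance between the interacting and the free resolvent is bounded uniformly in $N$. For fixed $N$ it is determined, up to constant factors, for all couplings up to the threshold of binding. This yields a necessary and sufficient condition for the gas to become free, in norm resolvent sense, as $\eps\to0$.
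\end{abstract}

\section{Introduction}

The wave function of equal-spin fermions vanishes whenever two particles meet. An interaction of very short range is therefore hardly felt, and such a gas is commonly treated as free. Griesemer and Hofacker \cite{GH} justified this approximation by upper bounds on the difference of the free and the interacting resolvent. Here we determine the true size of this difference, and with it the range of validity of the approximation.

Let $d\in\{1,2,3\}$, $N\ge2$, and let $V\in L^1\cap L^2(\R^d)$ be real, even and not zero. In $\HH_N=\wedge^NL^2(\R^d)$ we compare $H_0=-\Delta$ with
\begin{equation}\label{ham}
 H_\eps=H_0-\lambda\sum_{i<j}\eps^{-2}V\big((x_i-x_j)/\eps\big),\qquad\lambda>0,
\end{equation}
by means of
$$ D_N(\eps,\lambda)=\|(H_\eps+1)^{-1}-(H_0+1)^{-1}\|. $$
The threshold $\lambda_N=\sup\{\lambda\ge0\mid H_\eps\ge0\}$ does not depend on $\eps$. For $0<\eps\le1/2$ let
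$$ \omega=\omega(\eps)=\eps\quad(d=1),\qquad \eps^2|\log\eps|\quad(d=2),\qquad \eps^2\quad(d=3). $$
For rapidly decaying $V$, the main theorem of \cite{GH} states that $D_N(\eps,\lambda_\eps)=O(\lambda_\eps\omega)$. It requires that $N$ is fixed, that $\limsup\lambda_\eps<\lambda_N$, and that $V$ has a sign or is bounded by $C|x|^{-2}$. Its proof produces a factor $\binom N2$.

Our first result, Theorem~\ref{thm:uniform}, removes this factor and the last hypothesis. For rapidly decaying $V$ it reads
\begin{equation}\label{intro-uniform}
 D_N(\eps,\lambda)\le C\,\frac{\lambda\,\omega}{1-\lambda/\lambda_N}\qquad\text{with $C$ independent of $N$.}
\end{equation}
Our main result, Theorem~\ref{thm:main}, is a two-sided estimate for fixed $N$ and all $0<\lambda\le\lambda_N$. It allows $V$ to change sign. In the special case $V\ge0$ it says that
\begin{equation}\label{intro-main}
 D_N(\eps,\lambda)\asymp\frac{\lambda\,\omega}{\lambda_2-\lambda+\omega}+\frac{\lambda\,\eps^2}{\lambda_N-\lambda+\eps^2},
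\end{equation}
where $\asymp$ means that the ratio of the two sides lies between positive constants. As a consequence, if $V$ is somewhere positive and $\lambda_\eps>0$ is arbitrary, then $H_\eps\to H_0$ in norm resolvent sense \emph{if and only if}
\begin{equation}\label{criterion}
 \frac{\lambda_N-\lambda_\eps}{\eps^2}\to+\infty\qquad\text{and}\qquad\frac{\lambda_2-\lambda_\eps}{\omega(\eps)}\to+\infty\qquad(\eps\to0).
\end{equation}
Thus there are two obstructions to the free limit, and no others: the binding of a cluster and the $p$-wave resonance of a pair. For $d\le2$ they act on different scales.

A few words on earlier work are in order. Without the Pauli principle and for $d\le2$, suitably scaled operators \eqref{ham} converge to non-trivial contact interactions \cite{GHL,GH2d}. For two particles, the threshold scales in \eqref{intro-main} are familiar from Klaus and Simon \cite{KS}. That thresholds of larger clusters come with square integrable zero-energy states is known in many situations, see \cite{BBV}. We do not use these results. For $V=|x|^{-2}$ the dependence of $\lambda_N$ on $N$ was found in \cite{FHLS,Schulz,Visconti}. From \cite{GH} we take the iterated resolvent identity and the integral \eqref{def-m}, a version of which appears there in a H\"older estimate. The use of annihilation operators with momentum cutoff is standard for dilute Fermi gases, see e.g.\ \cite{LS}, and our splitting into momentum scales is related to Rumin's method \cite{Rumin}. The trial functions in Section~\ref{sec:approx} are of Jastrow and Faddeev type.

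Section~\ref{sec:uniform} contains the proof of \eqref{intro-uniform}. In Section~\ref{sec:rate} we derive \eqref{intro-main} and \eqref{criterion} from two auxiliary results, and Section~\ref{sec:examples} is devoted to examples. The auxiliary results are proved in Sections~\ref{sec:two} and~\ref{sec:approx}.

\section{A uniform bound on the resolvent difference}\label{sec:uniform}

Let $V_{ij}$ be multiplication by $V(x_i-x_j)$ and set
$$ W=\sum_{i<j}V_{ij},\qquad \Wb=\sum_{i<j}|V_{ij}|,\qquad S_\lambda=H_0-\lambda W. $$
Both $W$ and $\Wb$ are infinitesimally $H_0$-bounded, and $\eps^2H_\eps$ is unitarily equivalent to $S_\lambda$. Throughout the paper
$$ \mu=\eps^2,\qquad R=(S_\lambda+\mu)^{-1},\qquad R_0=(H_0+\mu)^{-1}, $$
so that $D_N=\mu\|R-R_0\|$. We also need $D_N^+=\mu\sup\sigma(R-R_0)\le D_N$. For $\lambda\le\lambda_N$ we have
\begin{equation}\label{basic}
 S_\lambda\ge(1-\lambda/\lambda_N)H_0,\qquad D_N\le1.
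\end{equation}
If $S_\lambda+\mu$ is strictly positive, then
\begin{equation}\label{var}
 \sprod g{Rg}=\sup_\phi\frac{|\sprod\phi g|^2}{\sprod\phi{(S_\lambda+\mu)\phi}}
 =\sup_\phi\big(2\operatorname{Re}\sprod\phi g-\sprod\phi{(S_\lambda+\mu)\phi}\big).
\end{equation}
The rate of convergence will be expressed through
\begin{equation}\label{def-m}
 m(r)=\int_{\R^d}\frac{\min(1,|p||r|)^2}{p^2+p^4}\,dp,\qquad \Omega(\eps)=\eps^{d-2}\int|V(r)|\,m(\eps r)\,dr.
\end{equation}
For $d=1,2,3$, respectively, $m(r)$ is of order $|r|^2$, $|r|^2|\log|r||$, $|r|$ as $r\to0$, and of order $|r|$, $\log|r|$, $1$ as $|r|\to\infty$. In this section all constants depend on $V$ and $d$ only.

\begin{thm}\label{thm:uniform}
Suppose that $\int|V|m<\infty$. Then $\lambda_N>0$ for every $N$, and for all $N\ge2$, $0<\lambda<\lambda_N$ and $0<\eps\le1$,
$$ D_N(\eps,\lambda)\le C\,\frac{\lambda\,\Omega(\eps)}{1-\lambda/\lambda_N}. $$
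\end{thm}

\noindent\emph{Remarks.}
\begin{enumerate}
\item The hypothesis is automatic for $d=3$. It asks for a logarithmic moment of $V$ if $d=2$ and for a first moment if $d=1$.
\item By dominated convergence, $\Omega(\eps)=o(1)$ for $d\le2$ and $\Omega(\eps)=o(\eps)$ for $d=3$. Moreover $m(r)\le C|r|^{2s}$ for $s$ in $[1/2,1]$, $(0,1)$, $[0,1/2]$, respectively. Finally, $\Omega\le C\omega$ if $\int|V||r|^{\min(2,4-d)}<\infty$. Under the hypothesis of the theorem, all rates of \cite[Theorem~3.1]{GH} therefore hold uniformly in $N$.
\item Other spectral parameters are covered by $z\|(H_\eps+z)^{-1}-(H_0+z)^{-1}\|=D_N(\eps\sqrt z,\lambda)$.
\end{enumerate}

\begin{proof}
Lemma~\ref{lm:pair}(b), below, implies $\Wb\le CNH_0$ and hence $\lambda_N>0$. We use
\begin{equation}\label{res-id}
 R-R_0=\lambda R_0WR_0+\lambda^2R_0WRWR_0.
\end{equation}
By Lemma~\ref{lm:pair}(a), the first term has norm at most $C\lambda\Omega/\mu$. If $V\le0$, then $0\le R_0-R\le\lambda R_0\Wb R_0$, and we are done. Otherwise $\lambda\le\lambda_2<\infty$ by Lemma~\ref{lm:mono}. By \eqref{basic}, \eqref{var} and Lemma~\ref{lm:pair}(c), the second term has norm at most $C\lambda^2(1-\lambda/\lambda_N)^{-1}\Omega/\mu$.
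\end{proof}

Let $\NN_K$ be the number of particles with momentum $|p_i|>K$. It commutes with $H_0$, and $K^2\NN_K\le H_0$.

\begin{lemma}\label{lm:pair}
If $\int|V|m<\infty$ and $0<\eps\le1$, then in $\HH_N$
\begin{itemize}
\item[(a)] $\Wb\le C\mu^{-1}\Omega(\eps)(H_0+\mu)^2$,
\item[(b)] $\Wb\le C(K+\NN_K)H_0$ for $K=2^n$, $n=0,1,2,\dots$,
\item[(c)] $|\sprod\phi{W\psi}|\le C(\Omega(\eps)/\mu)^{1/2}\,\|\nabla\phi\|\,\|(H_0+\mu)\psi\|$.
\end{itemize}
\end{lemma}

\begin{proof}
For a bounded set $E\subset\R^d$ of momenta, let $a^E_x$ be the annihilation operator of the function $y\mapsto(2\pi)^{-d}\int_Ee^{ip(y-x)}dp$. These operators anticommute. The norm of a fermionic annihilation operator is at most the $L^2$-norm of its function. Hence, with $e_r(p)=|e^{ipr}-1|^2$,
\begin{align*}
 \|a_x^E\|^2&\le C|E|,& \int\|a_x^E\psi\|^2dx&=\sum_i\sprod\psi{1_E(p_i)\psi},\\
 \|a^E_{x+r}-a_x^E\|^2&\le C\int_Ee_r\,dp,& \int\|(a^E_{x+r}-a_x^E)\psi\|^2dx&=\sum_i\sprod\psi{(1_Ee_r)(p_i)\psi}.
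\end{align*}
For $k\in\mathbb Z$ let $B_k=\{|p|\le2^k\}$, $E_k=B_k\setminus B_{k-1}$ and $b_k=a_x^{B_k}a_{x+r}^{B_k}$. We have $b_k-b_{k-1}=a_x^{E_k}a_{x+r}^{B_k}+a_x^{B_{k-1}}a_{x+r}^{E_k}$, and this vanishes for $r=0$. Subtracting the value at $r=0$ gives
$$ b_k-b_{k-1}=-(a_{x+r}^{B_k}-a_x^{B_k})\,a_x^{E_k}+a_x^{B_{k-1}}(a_{x+r}^{E_k}-a_x^{E_k}). $$
In both products we bound the left factor in norm and integrate the right one. The result is
$$ \int\|(b_k-b_{k-1})\psi\|^2dx\le C\,2^{kd}\min(1,2^k|r|)^2\sum_i\sprod\psi{1_{E_k}(p_i)\psi}. $$
Moreover $\int\|b_k\psi\|^2dx\to0$ as $k\to-\infty$. Let $w(p)$ be $p^2$ or $\mu p^2+p^4$. We sum the square roots over $k\le n$ and apply the Cauchy--Schwarz inequality with weights $w(2^k)$. With $P_i=1_{B_n}(p_i)$ we obtain
\begin{align}
 \sum_{i<j}\big\||V_{ij}|^{1/2}P_iP_j\psi\big\|^2&=\frac12\int|V(r)|\int\|b_n\psi\|^2\,dx\,dr\nonumber\\
 &\le C\int|V(r)|\int_{B_n}\frac{\min(1,|p||r|)^2}{w(p)}\,dp\,dr\ \sum_i\sprod\psi{w(p_i)\psi}.\label{dyadic}
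\end{align}

(a) Take $w=\mu p^2+p^4$ and let $n\to\infty$. The double integral tends to $\Omega(\eps)/\mu$, and $\sum_iw(p_i)\le(H_0+\mu)^2$. The same double integral shows that $\Omega(\eps)/\mu\ge\Omega(1)>0$, which we use in (c).

(b) Let $Q_i=1-P_i$ and insert $(P_i+Q_i)(P_j+Q_j)$ in $\||V_{ij}|^{1/2}\psi\|$. For the $PP$-terms use \eqref{dyadic} with $w=p^2$. The inner integral is at most $2m(r)+CK$, so these terms are bounded by $CKH_0$. Consider the mixed terms with $x_i$ fixed. Since $Q_i\psi$ is antisymmetric in the other variables, $\sum_{j\ne i}P_j|V_{ij}|P_j$ is bounded by the trace of the one-particle operator, which is $CK^d\|V\|_1$. Hence the mixed terms are bounded by $CK^d\NN_K\le CKH_0$. Finally, $|V_{ij}|\le C(p_i^2+1)$ gives $Q_iQ_j|V_{ij}|Q_iQ_j\le Cp_i^2Q_j$, whose sum is at most $CH_0\NN_K$.

(c) Write $\psi=\sum_{n\ge0}\psi_n$, where $\psi_0=1(H_0\le1)\psi$ and $\psi_n=1(8^{n-1}<H_0\le8^n)\psi$. With $K=2^n$, the vector $\psi_n$ lies in the subspace where $\NN_K\le2^n$. A pair potential changes $\NN_K$ by at most two. Therefore $W\psi_n=\Pi_nW\psi_n$ with $\Pi_n=1(\NN_K\le2^n+2)$, and by (b),
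$$ |\sprod\phi{W\psi_n}|\le\|\Wb^{1/2}\Pi_n\phi\|\,\|\Wb^{1/2}\psi_n\|\le C2^{n/2}\|\nabla\phi\|\,\|\Wb^{1/2}\psi_n\|. $$
For $n=0$ we apply (a). For $n\ge1$, (b) gives $\|\Wb^{1/2}\psi_n\|\le C2^{n/2}\|\nabla\psi_n\|\le C2^{-n}\|H_0\psi\|$. The sum over $n$ converges.
\end{proof}

\begin{lemma}\label{lm:mono}
We have $\lambda_{N+1}\le\lambda_N$, and $\lambda_2<\infty$ unless $V\le0$. For $\lambda\le\lambda_{N+1}$, $D_N\le D_{N+1}$ and $D_N^+\le D^+_{N+1}$.
\end{lemma}

\begin{proof}
We use the standard device of adding a spectator particle. Let $\ph\in C_0^\infty(\R^d)$ be normalized, $\ph_L=L^{-d/2}\ph(\cdot/L)$, and let $J_L:\HH_N\to\HH_{N+1}$ create a particle in the state $\ph_L$. As $L\to\infty$, $J_L^*J_L\to1$ strongly, because $\ph_L\to0$ weakly. For $u\in D(H_0)$,
$$ \|(S_\lambda J_L-J_LS_\lambda)u\|\le\sqrt{N+1}\,\big(\|\Delta\ph_L\|+\lambda N\|V\|_2\|\ph_L\|_\infty\big)\|u\|\to0. $$
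This proves $\lambda_{N+1}\le\lambda_N$. It also shows that $RJ_L-J_LR\to0$ strongly, and likewise for $R_0$. So the numerical range of $R-R_0$ in $\HH_N$ lies in the closure of the one in $\HH_{N+1}$.

If $V>0$ on a bounded set $E$ of positive measure, we may assume that $E\cap(-E)=\emptyset$. Approximating $1_E-1_{-E}$ in $L^4$, we find an odd $\phi\in C_0^\infty$ with $\int V\phi^2>0$. Hence $\lambda_2<\infty$.
\end{proof}

\section{The rate of resolvent convergence}\label{sec:rate}

From now on we assume that, for some $\eta\in(0,1]$,
\begin{equation}\label{decay}
 |V(x)|\le C|x|^{-4-\eta}\qquad\text{for large }|x|,
\end{equation}
so that $\Omega\le C\omega$. Constants may now depend on $N$, and on the bound $\Lambda$ for the coupling that appears below, but never on $\eps\in(0,1/2]$ or $\lambda$.

Let $h_\lambda=-2\Delta-\lambda V$ in $L^2_{\rm odd}(\R^d)$. Its quadratic form $q_\lambda$ extends to the completion $X$ of the odd test functions in the norm $\|\nabla\phi\|$. On $X$ we have Hardy's inequality $\|\phi/|x|\|\le2\|\nabla\phi\|$, and $\int|V||\phi|^2\le C\|\nabla\phi\|^2$ by Lemma~\ref{lm:pair}(b). For $d\le2$, $X$ consists of all odd $\phi\in H^1_{\rm loc}$ with $\nabla\phi\in L^2$. Moreover $q_\lambda\ge(1-\lambda/\lambda_2)q_0$ for $\lambda\le\lambda_2$.

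For $d\le2$ and $\lambda<\lambda_2$ there is thus a unique $\chi_j\in X$ with $(-2\Delta-\lambda V)(x_j+\chi_j)=0$. We define
\begin{equation}\label{def-A}
 A_{ij}=\lambda\int x_iV(x_j+\chi_j)\,dx,\qquad\alpha=\alpha(\lambda)=\|A\|,
\end{equation}
and $\alpha(\lambda_2)=\infty$. The matrix $A$ describes $p$-wave scattering at zero energy. For $d=3$ we set $\alpha=0$.

\begin{thm}\label{thm:main}
Assume \eqref{decay} and that $V>0$ on a set of positive measure. Let $N\ge2$. Then, uniformly in $0<\eps\le1/2$ and $0<\lambda\le\lambda_N$,
\begin{equation}\label{main}
 D_N(\eps,\lambda)\asymp\frac{\alpha\,\omega}{1+\alpha\,\omega}+\lambda\,\eps\sqrt\omega+\frac{\lambda\,\eps^2}{\lambda_N-\lambda+\eps^2}.
\end{equation}
\end{thm}

\begin{cor}\label{cor:iff}
Under the same hypotheses, let $\lambda_\eps>0$ be arbitrary. Then $H_\eps\to H_0$ in norm resolvent sense if and only if \eqref{criterion} holds.
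\end{cor}

\noindent\emph{Remarks.}
\begin{enumerate}
\item For $d=3$ the last term in \eqref{main} dominates, and the second condition in \eqref{criterion} follows from the first.
\item If $d\le2$ and $\lambda_N<\lambda_2$, then Theorem~\ref{thm:uniform} gives convergence only for $\lambda_N-\lambda_\eps\gg\omega$. The much weaker condition $\lambda_N-\lambda_\eps\gg\eps^2$ is the correct one.
\item Potentials of slower decay than \eqref{decay} are covered by the upper bound of Theorem~\ref{thm:uniform} only. For $V\le0$ see Proposition~\ref{prop:rep}.
\end{enumerate}

The proof rests on the following two results, where
$$ \ell=\omega/\mu\ge\log2,\qquad\beta=\alpha\ell+\lambda\sqrt\ell,\qquad G=(h_\lambda+\mu)^{-1},\qquad G_0=(h_0+\mu)^{-1}. $$
For $N=2$, the fiber of $R-R_0$ at total momentum $P$ is $G-G_0$ with $\mu$ replaced by $\mu+P^2/2$. It is norm continuous in $P$, so Lemma~\ref{lm:mono} gives
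\begin{equation}\label{fiber}
 D_N\ge\mu\|G-G_0\|,\qquad D_N^+\ge\mu\sup\sigma(G-G_0).
\end{equation}

\begin{lemma}\label{lm:two}
Assume \eqref{decay}.
\begin{itemize}
\item[(a)] If $\lambda\le\Lambda$, with $\Lambda\le\lambda_2$ finite, then $\|G-G_0\|\ge c\lambda\sqrt\ell$.
\item[(b)] If $d\le2$ and $\lambda\le\Lambda<\lambda_2$, then $\alpha\le C\lambda$ and $\|G-G_0\|\asymp\beta$.
\item[(c)] If $d\le2$ and $\lambda_2<\infty$, there is $\delta_0\in(0,\lambda_2/2)$ such that $\alpha\asymp1/\delta$ for $\delta:=\lambda_2-\lambda\in[0,\delta_0]$. If in addition $\omega\le\delta_0$, then $\mu\sup\sigma(G-G_0)\ge c\,\omega/(\delta+\omega)$.
\end{itemize}
\end{lemma}

\begin{prop}\label{prop:approx}
Assume \eqref{decay}, and let $\Lambda<\infty$, with $\Lambda<\lambda_2$ if $d\le2$. For $\lambda\le\Lambda$ and normalized $f\in\HH_N$ there exist $u\in D(H_0)$ and $g\in\HH_N$ such that $(S_\lambda+\mu)u=f+g$,
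\begin{equation}\label{ap1}
 \|u-R_0f\|\le C\beta,\qquad|\sprod ug|\le C\beta,
\end{equation}
and
\begin{equation}\label{ap2}
 |\sprod\phi g|\le C\lambda\|\nabla\phi\|\qquad\text{for all }\phi\in H^1\cap\HH_N.
\end{equation}
\end{prop}

The point of the proposition is that the constant in \eqref{ap2} does not grow as $\eps\to0$, and that $\lambda>\lambda_N$ is allowed. We call the case where $d\le2$ and $\lambda_N=\lambda_2$ \emph{resonant}. In the non-resonant case we fix an admissible $\Lambda>\lambda_N$. In the resonant case we take $\Lambda=\lambda_2-\delta_0$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose first that $\lambda\le\min(\Lambda,\lambda_N)$. Then $\alpha\le C\lambda$, and the sum of the first two terms in \eqref{main} is comparable to $\mu\beta$. Let $T$ denote the third term.

With $u,g$ from Proposition~\ref{prop:approx} we have $Rf=u-Rg$, and hence
$$ \sprod f{(R-R_0)f}=\sprod f{u-R_0f}-\sprod ug+\sprod g{Rg}. $$
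By \eqref{basic}, \eqref{var} and \eqref{ap2}, the last term is at most $C\lambda^2/(\lambda_N-\lambda)$. Together with $D_N\le1$ this gives
$$ D_N\le C\mu\beta+C\min\Big(1,\frac{\lambda^2\mu}{\lambda_N-\lambda}\Big)\le C(\mu\beta+T). $$
Conversely, $D_N\ge c\mu\beta\ge c\lambda\mu$ by \eqref{fiber} and Lemma~\ref{lm:two}(a),(b). If $\lambda\le\lambda_N/2$, or in the resonant case, $\lambda_N-\lambda$ is bounded away from zero, so $T\le C\lambda\mu\le CD_N$. Otherwise Lemma~\ref{lm:threshold}, below, gives $T\le C(D_N+\mu)\le CD_N$.

It remains to treat the resonant case with $\delta=\lambda_2-\lambda\le\delta_0$. By Lemma~\ref{lm:two}(c), the right side of \eqref{main} is then comparable to $\omega/(\delta+\omega)$. The upper bound follows from Theorem~\ref{thm:uniform} and $D_N\le1$. The lower bound follows from \eqref{fiber} and Lemma~\ref{lm:two}(c) if $\omega\le\delta_0$. If $\omega>\delta_0$, then $\eps\ge c$, and Lemma~\ref{lm:two}(a) gives $D_N\ge c$.
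\end{proof}

\begin{lemma}\label{lm:threshold}
In the non-resonant case, $D_N^+\ge c\mu/(\lambda_N-\lambda+\mu)-C\mu$ for all $\lambda\le\lambda_N$.
\end{lemma}

\begin{proof}
The function $\lambda\mapsto\inf\sigma(S_\lambda)$ is concave, hence continuous. So we can choose $\lambda'\in(\lambda_N,\Lambda]$ with $\lambda'-\lambda_N\le\mu$ and $\mu':=-\inf\sigma(S_{\lambda'})\in(0,1/4]$. Let $\psi_n$ be normalized with $(S_{\lambda'}+\mu')\psi_n\to0$. Then $\|H_0\psi_n\|\le C$ for large $n$.

We apply Proposition~\ref{prop:approx} with the parameters $\lambda',\mu'$ and with $f=\psi_n$. The resulting vectors $u_n$ are bounded in $n$, so
$$ 1=\sprod{(S_{\lambda'}+\mu')\psi_n}{u_n}-\sprod{\psi_n}{g_n}\le o(1)+C\|\nabla\psi_n\|. $$
For large $n$, the vector $\psi=\psi_n$ therefore satisfies $\|\nabla\psi\|^2\ge2c_0$, with $c_0>0$ independent of $\mu$ and $\lambda'$, as well as
$$ \sprod\psi{(S_\lambda+\mu)\psi}\le2\mu+(\lambda'-\lambda)\sprod\psi{W\psi}\le C(\lambda_N-\lambda+\mu). $$
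Let $f=1(H_0\ge c_0)\psi$. From $2c_0\le\sprod\psi{H_0\psi}\le c_0+\|H_0\psi\|\|f\|$ we get $\|f\|\ge c$. Now \eqref{var} with $\phi=\psi$ gives $\sprod f{Rf}\ge c\|f\|^2/(\lambda_N-\lambda+\mu)$, while $\sprod f{R_0f}\le\|f\|^2/c_0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:iff}]
If $\lambda_\eps\le\lambda_N$ for small $\eps$, the claim follows from \eqref{main}. Indeed, the third term tends to zero exactly if the first condition in \eqref{criterion} holds. For $d\le2$, Lemma~\ref{lm:two}(b),(c) shows that $\alpha\omega\to0$ exactly if the second one holds.

It remains to exclude convergence along a sequence with $\lambda_\eps>\lambda_N$. Convergence implies $-1/2\notin\sigma(H_\eps)$ for small $\eps$. Because of the center of mass motion, $\sigma(H_\eps)$ is a half-line. Hence $H_\eps\ge-1/2$ and $D_N(\eps,\lambda_\eps)\to0$. By the second formula in \eqref{var}, $\sprod f{(R-R_0)f}$ is convex in $\lambda\in[0,\lambda_\eps]$, and it vanishes at $\lambda=0$. Thus $D_N^+(\eps,\lambda_N)\le D_N(\eps,\lambda_\eps)\to0$. This contradicts Lemma~\ref{lm:threshold} in the non-resonant case, and \eqref{fiber} with Lemma~\ref{lm:two}(c) in the resonant case.
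\end{proof}

\section{Examples and discussion}\label{sec:examples}

We first show that for $d\le2$ the range of couplings in Theorem~\ref{thm:uniform} does not shrink to zero as $N\to\infty$. The argument is the local exclusion principle of Dyson and Lenard \cite{DL}, and we claim no novelty for it.

\begin{prop}\label{prop:lambda}
If $V(x)\le U(|x|)$ with $U\ge0$ non-increasing and $\int_0^\infty tU(t)\,dt<\infty$, then $\lambda_N\ge cN^{-\gamma}$ with $c$ independent of $N$. Here $\gamma=0$ for $d\le2$ and $\gamma=1/3$ for $d=3$.
\end{prop}

\begin{proof}
Tile $\R^d$ by cubes $Q$ of side $2t$, and let $n_Q$ be the number of particles in $Q$. The lowest $n$ Neumann eigenvalues of $Q$ add up to at least $ct^{-2}(n-1)n^{2/d}$. Hence $\sum_Qn_Q(n_Q-1)\le CN^\gamma t^2H_0$. Under a random translation of the tiling, two points at distance at most $t$ share a cube with probability at least $2^{-d}$. Therefore $\sum_{i<j}1(|x_i-x_j|\le t)\le CN^\gamma t^2H_0$. Integration against $-dU(t)$ gives $W\le CN^\gamma H_0$.
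\end{proof}

For instance, let $d\le2$ and let $V$ be bounded and satisfy \eqref{decay}. The couplings that keep the binding energy of two distinguishable particles fixed are $\lambda_\eps=O(\eps)$ for $d=1$ and $\lambda_\eps=O(1/|\log\eps|)$ for $d=2$, see \cite{GH}. For these, $\sup_ND_N(\eps,\lambda_\eps)=O(\eps^2)$. So the norm resolvent convergence holds on the entire Fock space.

We now specialize Theorem~\ref{thm:main}.
\begin{enumerate}
\item Let $V\ge0$ and $d\le2$. Then $A_{11}\ge\lambda\int x_1^2V$ by \eqref{A-var}, below. With Lemma~\ref{lm:two} this gives $\alpha\asymp\lambda/(\lambda_2-\lambda)$, and \eqref{main} becomes \eqref{intro-main}. For $d=3$, both formulas reduce to their last term. In particular, for $V\ge0$ and $\lambda\le\lambda_N/2$ we have $c\lambda\omega\le D_2\le D_N\le C\lambda\omega$ with constants independent of $N$.
\item Let $d=2$, and let $V\ge0$ be radial with $V(x)\le Ce^{-c|x|}$. Gridnev \cite{Gridnev} proved that three fermions have infinitely many bound states at $\lambda=\lambda_2$, so that $\lambda_3<\lambda_2$. The condition for the free limit is therefore $\lambda_2-\lambda_\eps\gg\eps^2|\log\eps|$ for $N=2$, but $\lambda_N-\lambda_\eps\gg\eps^2$ for every $N\ge3$.
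\item Let $d=1$, and let $V$ change sign with $\int x^2V<0$. Then $A$ is negative for small $\lambda$ and, by the proof of Lemma~\ref{lm:two}(c), tends to $+\infty$ as $\lambda\uparrow\lambda_2$. At a zero $\lambda_*$ of $A$ we get $D_2(\eps,\lambda_*)\asymp\eps^{3/2}$. So the middle term in \eqref{main} is needed, and \eqref{intro-main} can fail if $V$ changes sign.
\end{enumerate}

For repulsive potentials of compact support the rate can be found for all couplings.

\begin{prop}\label{prop:rep}
If $V\le0$ has compact support, then $D_N\asymp\min(\lambda,1)\,\omega$ for all $\lambda>0$.
\end{prop}

\begin{proof}
Let $\lambda\le1$. The upper bound is Theorem~\ref{thm:uniform}. For $d\le2$,
$$ -A_{11}=2\|\nabla\chi_1\|^2+\lambda\int|V||x_1+\chi_1|^2\ge c\lambda\int|V|x_1^2. $$
So the lower bound follows from \eqref{fiber} and Lemma~\ref{lm:two}(a),(b). It extends to $\lambda>1$, since $R_0-R\ge0$ increases with $\lambda$.

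For the upper bound with $\lambda>1$, let $\theta$ be smooth and even, with $\theta=0$ on the support of $V$ and $\theta=1$ outside a ball $B$. Let $\|f\|=1$, $u_0=R_0f$ and $u=u_0\prod_{i<j}\theta(x_i-x_j)$. Since $Wu=0$, \eqref{var} gives
$$ \sprod f{(R_0-R)f}\le\|(H_0+\mu)^{1/2}(u-u_0)\|^2\le C\sum_{i<j}\big\|1_B(x_i-x_j)(|u_0|+|\nabla u_0|)\big\|^2. $$
The contribution of $u_0$ is $O(\ell)$ by Lemma~\ref{lm:pair}(a). So is that of $\nabla u_0$, because $\|(H_0+\mu)^{1/2}\nabla u_0\|\le1$ and $\|1_B(-2\Delta+\mu)^{-1/2}\|^2\le C+C\int_{|p|\le1}(p^2+\mu)^{-1}dp\le C\ell$.
\end{proof}

\section{The two-body problem}\label{sec:two}

This section contains the proof of Lemma~\ref{lm:two}. Let $v=|V|^{1/2}$ and $J=\operatorname{sgn}V$. Lemma~\ref{lm:pair}(a) with $N=2$ gives $\|vG_0\|^2\le C\ell$.

If $\rho\in L^2_{\rm odd}$ and $\int|x||\rho|<\infty$, then $|\hat\rho(p)|\le C|p|$ and $\hat\rho(p)=-i(2\pi)^{-d/2}\,p\cdot\int x\rho+o(|p|)$. Since $\int_{|p|\le p_0}p^2(2p^2+\mu)^{-2}dp\asymp\ell$ for each fixed $p_0>0$, it follows that
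\begin{equation}\label{dipole}
 \|G_0\rho\|^2\asymp\ell\qquad\text{if }\int x\rho\,dx\ne0.
\end{equation}
For $d\le2$, $\lambda<\lambda_2$ and $e\in\mathbb C^d$, the definition \eqref{def-A} means that
\begin{equation}\label{A-var}
 \sprod e{Ae}=\lambda\int V|e\cdot x|^2+\lambda^2\sup_{\phi\in X}\frac{|\sprod\phi{V\,e\cdot x}|^2}{q_\lambda(\phi)}.
\end{equation}
In particular $\alpha\le C\lambda+C\lambda^2/(1-\lambda/\lambda_2)$.

\begin{proof}[Proof of Lemma~\ref{lm:two}]
(a) Fix an odd $\phi\in C_0^\infty$ with $\int xV\phi\ne0$. Then $(G-G_0)(h_\lambda+\mu)\phi=\lambda G_0V\phi$, and the claim follows from \eqref{dipole}.

(b) We have $G-G_0=G_0vM(\mu)vG_0$ with $M(\mu)=\lambda J+\lambda^2JvGvJ$. From $h_\lambda\ge ch_0\ge c|V|$ we get $\|vGv\|\le C$ and $\|M(\mu)\|\le C\lambda$. The identity $vG=vG_0+\lambda(vGv)JvG_0$ then shows that $\|M'(\mu)\|\le\lambda^2\|vG\|^2\le C\lambda^2\ell$. By integration, $M(0)=\lim_{\mu\to0}M(\mu)$ exists and $\|M(\mu)-M(0)\|\le C\lambda^2\omega$. By \eqref{A-var} and the analog of \eqref{var} for $G$,
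$$ \sprod{v\,e\cdot x}{M(0)\,v\,e\cdot x}=\sprod e{Ae}. $$
Define $\xi:L^2_{\rm odd}\to\mathbb C^d$ by
$$ \xi f=(2\pi)^{-d/2}\int_{|p|\le1}\frac{ip\,\hat f(p)}{2p^2+\mu}\,dp. $$
Then $\xi\xi^*$ is a multiple of the identity, of size $\asymp\ell$. Since $f$ is odd, the Cauchy--Schwarz inequality gives
$$ |G_0f(x)-x\cdot\xi f|^2\le C\|f\|^2\int\frac{|\sin(px)-px\,1_{|p|\le1}|^2}{p^4}\,dp\le C\|f\|^2\big(1+|x|^{4-d+\eta/2}\big). $$
In the last step we used $|\sin s-s|\le C|s|^{2-d/2+\eta/4}$. By \eqref{decay}, $\|v(G_0f-x\cdot\xi f)\|\le C\|f\|$. Since $\omega\ell\le C$, we conclude that
$$ \|G-G_0-\xi^*A\xi\|\le C\lambda\sqrt\ell+C\lambda^2\omega\ell\le C\lambda\sqrt\ell. $$
Now $\|\xi^*A\xi\|\asymp\alpha\ell$, and together with (a) this proves (b).

(c) Let $\psi$ be the zero-energy solution from Lemma~\ref{lm:dipole}, below. We have $q_\lambda(\psi)=\delta\int V\psi^2$. Taking $\phi=\psi$ and $e$ parallel to $\int xV\psi$ in \eqref{A-var}, we find $\sprod e{Ae}\ge c/\delta-C$ for $|e|=1$ and $\lambda\ge\lambda_2/2$. Hence $\alpha\asymp1/\delta$ for small $\delta$.

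Let $\rho=\lambda_2V\psi=-2\Delta\psi$, $f=G_0\rho$ and $\zeta=\psi-f\in X$. Then $\|f\|^2\asymp\ell$ by \eqref{dipole}, and
$$ \|\nabla\zeta\|^2=\int\frac{\mu^2|\hat\rho(p)|^2}{4p^2(2p^2+\mu)^2}\,dp\le C\mu^{d/2}\le C\omega. $$
Since $\psi$ solves the equation, $q_{\lambda_2}(f)=q_{\lambda_2}(\zeta)$. Therefore
$$ \sprod f{(h_\lambda+\mu)f}=q_{\lambda_2}(\zeta)+\delta\int V|f|^2+\mu\|f\|^2\le C(\delta+\omega). $$
Next, $\lambda_2G_0Vf=f-\lambda_2G_0V\zeta$ and $\|G_0V\zeta\|\le\|vG_0\|\|v\zeta\|\le C\sqrt{\ell\omega}$. For small $\omega$ this implies $\lambda_2|\sprod f{VG_0f}|\ge\|f\|^2/2$. We insert these bounds in the two-body versions of \eqref{res-id} and \eqref{var}:
$$ \sprod f{(G-G_0)f}\ge-\lambda\|vG_0f\|^2+\lambda^2\frac{|\sprod f{VG_0f}|^2}{\sprod f{(h_\lambda+\mu)f}}\ge\Big(\frac c{\delta+\omega}-C\Big)\ell\,\|f\|^2. $$
For $\delta$ and $\omega$ small enough the claim follows.
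\end{proof}

The next lemma says that, for $d\le2$, the first odd bound state always emerges from a $p$-wave resonance, even if $V$ is not radial. For $d=2$ the proof adapts the nodal domain arguments of Courant and Cheng \cite{Cheng}, and it uses two known facts about solutions $u\in H^2_{\rm loc}$ of $\Delta u=Uu$ in the plane.
\begin{itemize}
\item[(i)] If $U\in L^2_{\rm loc}(\R^2)$ and $u$ vanishes on a non-empty open set, then $u=0$ \cite{ABG}.
\item[(ii)] If $U$ is bounded near $0$ and $u$ does not vanish identically near $0$, then there is a harmonic homogeneous polynomial $P\ne0$, of degree $k$, with $u=P+o(|y|^k)$ and $\nabla u=\nabla P+o(|y|^{k-1})$ as $y\to0$ \cite{HW,CF}.
\end{itemize}

\begin{lemma}\label{lm:dipole}
Assume \eqref{decay}, $d\le2$ and $\lambda_2<\infty$. Then there is a real, bounded $\psi\in X$ with $-2\Delta\psi=\lambda_2V\psi$ and $\int xV\psi\ne0$.
\end{lemma}

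\begin{proof}
By Hardy's inequality, \eqref{decay} and Rellich's theorem, $\phi\mapsto\int V|\phi|^2$ is weakly sequentially continuous on $X$. So the supremum $1/\lambda_2$ of $\int V|\phi|^2/q_0(\phi)$ is attained at a real $\psi\ne0$. This function solves the equation and, by elliptic regularity, it is continuous and in $H^2_{\rm loc}$.

Let $d=1$. From $\psi'\in L^2$ and $V\psi\in L^1$ we get $\psi(x)=\frac{\lambda_2}2\int_0^\infty\min(x,s)V\psi\,ds$ for $x>0$. As $|\psi(s)|\le C|s|^{1/2}$, it follows that $\psi$ is bounded. If $\int sV\psi=0$, then $\psi(x)=-\frac{\lambda_2}2\int_x^\infty(s-x)V\psi\,ds$. For large $L$ this implies $\sup_{x\ge L}|\psi|\le\frac12\sup_{x\ge L}|\psi|$. So $\psi$ vanishes on $[L,\infty)$ and hence everywhere, a contradiction.

Let $d=2$. We first show that $\{\psi>0\}$ is connected. Let $O$ be one of its components and $\psi_O=\psi1_{O\cup(-O)}$. Then $\psi_O\in X$ and $q_{\lambda_2}(\psi_O)=q_{\lambda_2}(\psi_O,\psi)=0$. Since $q_{\lambda_2}\ge0$, the function $\psi_O$ solves the equation too. By (i), $\psi-\psi_O=0$, which proves the claim. By oddness, $\{\psi<0\}$ is connected as well.

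The function $u(y)=\psi(y/|y|^2)$ is in $H^1$ near $0$. For $y\ne0$ it solves $-2\Delta u=\lambda_2|y|^{-4}V(y/|y|^2)u$, and the potential is bounded near $0$ by \eqref{decay}. A point has zero capacity, so the equation holds across $y=0$. By (i), fact (ii) applies. In particular $\psi$ is bounded, and $k$ is odd because $u$ is.

Suppose that $k\ge3$. Then $u$ has the signs $+,-,+,-$ on four short segments issuing from $0$, in cyclic order. Join the first and the third by a polygonal arc in $\{u>0\}$. This produces a simple closed polygon through $0$ on which $u\ge0$ and which separates the second segment from the fourth. That is impossible, since $\{u<0\}$ is connected. Hence $k=1$, and Green's formula on large discs gives $\lambda_2\int xV\psi=-2\int x\,\Delta\psi=4\pi\nabla P\ne0$.
\end{proof}

\section{The approximate resolvent}\label{sec:approx}

It remains to prove Proposition~\ref{prop:approx}. Let $\|f\|=1$ and $u_0=R_0f$. Pairs of particles are denoted by $\sigma,\tau$, and for $\sigma=\{i,j\}$ with $i<j$ we write $r_\sigma=x_i-x_j$ and $V_\sigma=V_{ij}$. The choice of $u$ depends on the dimension.

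\begin{proof}[Proof for $d=3$]
Take $u=u_0$ and $g=-\lambda Wu_0$. Here $\beta=\lambda$ and $\Omega\le C\mu$, so \eqref{ap1} and \eqref{ap2} follow from Lemma~\ref{lm:pair}(a) and (c).
\end{proof}

\begin{proof}[Proof for $d=2$]
Let $R_\tau=(H_0-\lambda V_\tau+\mu)^{-1}$ on the space of functions that are antisymmetric in the pair $\tau$. It exists because $\lambda<\lambda_2$. Set
$$ w_\tau=(R_\tau-R_0)f=\lambda R_\tau V_\tau u_0,\qquad u=u_0+\sum_\tau w_\tau. $$
The sum is antisymmetric in all particles. From $(H_0+\mu)w_\tau=\lambda V_\tau(u_0+w_\tau)$ we obtain $(S_\lambda+\mu)u=f+g$ with
$$ g=-\lambda\sum_{\sigma\ne\tau}V_\sigma w_\tau. $$
Write $H_0=-2\Delta_{r_\tau}+T_\tau$, where $T_\tau$ is the kinetic energy of the center of mass of $\tau$ and of the other particles. In the fiber $T_\tau=t$, the operator $R_\tau-R_0$ equals $G-G_0$ with $\mu$ replaced by $\nu=\mu+t$. For $\nu\le1/4$, Lemma~\ref{lm:two}(b) bounds its norm both by $C\beta$ and by $C\lambda|\log\nu|$. For $\nu>1/4$ the norm is at most $\lambda\|G\|\|VG_0\|\le C\lambda/\nu$. Hence
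$$ \|w_\tau\|\le C\beta,\qquad\|T_\tau^{1/4}w_\tau\|\le C\lambda. $$
The first bound gives the first part of \eqref{ap1}.

If $\sigma\ne\tau$, choose $k\in\sigma\setminus\tau$. Since $V\in L^2(\R^2)$ and $\dot H^{1/2}(\R^2)\subset L^4(\R^2)$, we have $|V_\sigma|\le C|p_k|\le CT_\tau^{1/2}$. Thus $\||V_\sigma|^{1/2}w_\tau\|\le C\lambda$, and
\begin{equation}\label{g2}
 |\sprod\phi g|\le C\lambda^2\sum_\sigma\||V_\sigma|^{1/2}\phi\|.
\end{equation}
By Lemma~\ref{lm:pair}(b) this implies \eqref{ap2}. Finally, $\||V_\sigma|^{1/2}R_\sigma|V_\sigma|^{1/2}\|\le C$, and therefore
$$ \||V_\sigma|^{1/2}u\|\le C\||V_\sigma|^{1/2}u_0\|+C\le C\sqrt\ell $$
by Lemma~\ref{lm:pair}(a). With \eqref{g2} for $\phi=u$, this gives the second part of \eqref{ap1}.
\end{proof}

\begin{proof}[Proof for $d=1$]
Let $\chi=\chi_1$ and $\ph(r)=r+\chi(r)$. Then $\|\chi'\|\le C\lambda$ and $\chi''=-\lambda V\ph/2\in L^1$. For $r>0$ it follows that $\chi'(r)=\frac\lambda2\int_r^\infty V\ph\,ds$. This gives $|\ph(r)|\le C|r|$ and then, by \eqref{decay}, $|\chi'(r)|\le C\lambda(1+|r|)^{-2}$. Moreover $\chi(\infty)=\int_0^\infty\chi'=A/4$. The even function $\kappa=|\chi/r|+|\chi'|$ therefore satisfies
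\begin{equation}\label{kappa}
 \kappa(r)\le\frac{C\lambda}{1+|r|},\qquad|r|\kappa(r)\le\frac\alpha4+\frac{C\lambda}{1+|r|}.
\end{equation}
Let $\theta(r)=\ph(r)/r$. This function is even and bounded, and
\begin{equation}\label{theta}
 |\theta-1|\le\kappa,\qquad|r\theta'|\le\kappa,\qquad2\theta''+\lambda V\theta=-4\theta'/r.
\end{equation}
From $r^2\theta'=-\frac\lambda2\int_0^rsV\ph\,ds$ we get $|\theta'(r)|\le C\int_0^{|r|}|V|$. So $\theta'$ is bounded and continuous, and $\theta''\in L^2$ by \eqref{theta} and Hardy's inequality.

Write $\theta_\sigma=\theta(r_\sigma)$, $\kappa_\sigma=\kappa(r_\sigma)$ and $F=\prod_\sigma\theta_\sigma$. Let $F_\sigma$ and $F_{\sigma\tau}$ be this product with the indicated factors omitted, and let $\partial_\sigma=(\partial_i-\partial_j)/2$. We take $u=Fu_0$, which is in $D(H_0)$. By the product rule and \eqref{theta}, $(S_\lambda+\mu)u=f+g$ with
$$ g=(F-1)f-4\sum_\sigma F_\sigma\theta'_\sigma\Big(\partial_\sigma u_0-\frac{u_0}{r_\sigma}\Big)-\sum_{\sigma\ne\tau}(\nabla r_\sigma\cdot\nabla r_\tau)F_{\sigma\tau}\theta'_\sigma\theta'_\tau u_0. $$
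Only pairs with a common particle contribute to the last sum.

Since $u_0$ vanishes at $r_\sigma=0$, we have $r_\sigma\partial_\sigma u_0-u_0=\int_0^{r_\sigma}s\,\partial_\sigma^2u_0\,ds$. Hardy's inequality gives
$$ \big\|r_\sigma^{-1}(\partial_\sigma u_0-u_0/r_\sigma)\big\|\le2\|\partial_\sigma^2u_0\|\le C. $$
For $\sigma=\{1,2\}$ and $\tau=\{1,3\}$ we apply Hardy's inequality first in $x_2$ and then in $x_3$. The second step is allowed because $\partial_2u_0$ is antisymmetric in $x_1,x_3$. This gives
$$ \|u_0/(r_\sigma r_\tau)\|\le4\|\partial_2\partial_3u_0\|\le C, $$
and the same bound holds for all overlapping pairs. In view of \eqref{theta} we have shown that
\begin{equation}\label{g1}
 |u-u_0|\le C\sum_\sigma\kappa_\sigma|u_0|,\qquad|g|\le\sum_\sigma\kappa_\sigma g_\sigma\quad\text{with }\|g_\sigma\|\le C.
\end{equation}
By \eqref{kappa} and Hardy's inequality, $\|\kappa_\sigma\phi\|\le C\lambda\|\nabla\phi\|$ for antisymmetric $\phi$, which proves \eqref{ap2}.

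With the other variables fixed, $|u_0/r_\sigma|^2$ is bounded by $\sup_{r_\sigma}|\partial_\sigma u_0|^2$, and hence by the product of the $L^2(dr_\sigma)$-norms of $\partial_\sigma u_0$ and $\partial_\sigma^2u_0$. The second bound in \eqref{kappa} now yields
$$ \|\kappa_\sigma u_0\|\le C\alpha\|\partial_\sigma u_0\|+C\lambda\|\partial_\sigma u_0\|^{1/2}\|\partial_\sigma^2u_0\|^{1/2}\le C\beta, $$
because $\|\partial_\sigma u_0\|\le C\mu^{-1/2}=C\ell$. Together with \eqref{g1} and $|u|\le C|u_0|$, this proves both parts of \eqref{ap1}.
\end{proof}

\end{document}
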